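# Distributed Santa Claus via Trails and Matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we revisit the Santa Claus problem in the CONGEST model. The main theorem of de Vos ⓡ Wennmann ⓡ Baumecker ⓡ Maus ⓡ Schager states that an $O(\log n/\log\log n)$-approximation can be computed in $\widehat O(\sqrt n+D)$ rounds. Their proof solves a linear program and rounds the solution. We give a much shorter proof of the rounding half, and reduce its overhead from $n^{o(1)}$ to $\operatorname{polylog} n$.

**We do not prove the theorem at its stated running time.** We show that the LP half of the original proof is incorrect. Moreover, the theorem would yield an $\widehat O(\sqrt n+D)$-round algorithm for exact bipartite perfect matching, which to our knowledge is an open problem. We replace the LP half by polylogarithmically many matching computations. This gives the stated approximation factor unconditionally in $\widetilde O(n^{3/4}D^{1/8}+\sqrt{nD})$ rounds.

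## 1 Introduction

Many global optimization problems require $\widetilde\Omega(\sqrt n+D)$ rounds in a network with $n$ nodes and diameter $D$. A common way to approach this bound is to solve a linear program approximately and then round. Whether this works depends on which violated constraints the rounding can tolerate.

The *Santa Claus problem* [BS06] is a delicate case. The input is a bipartite graph $G=(\mathcal C\cup\mathcal G,E)$ of children and gifts, with values $1/\operatorname{poly}n\le v_g\le\operatorname{poly}n$. Each gift may go to one adjacent child. The value of an assignment is the smallest total received by a child, and $\mathrm{OPT}$ is the best possible value. The main theorem of [VWBMS26] is the following statement.

> **(★)** A randomized CONGEST algorithm computes w.h.p. an $O(\log n/\log\log n)$-approximation in $\widehat O(\sqrt n+D)$ rounds.

Here $\widehat O$ hides factors $n^{o(1)}$, and $\widetilde O$ hides factors $\operatorname{polylog}n$.

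### 1.1 Our Contribution

The connected graph $G$ is also the network, and each edge carries $O(\log n)$ bits per round. "W.h.p." means with probability $1-n^{-a}$ for any desired constant $a$. We assume that $n$ exceeds a suitable constant, since otherwise one node can collect the instance.

**Distributed Hardness.** The proof of (★) claims to find a feasible solution of a relaxation, SantaLP, in $D\operatorname{polylog}n$ rounds. We show that this contradicts the lower bound of the same paper. This does not refute (★), but any repair must solve exact bipartite perfect matching in $\widehat O(\sqrt n+D)$ rounds.

**CONGEST Algorithm for Santa Claus.** The main technical work of [VWBMS26] is the rounding. We prove that result in a stronger form. The program $\mathrm{SantaLP}(T,\kappa)$ is defined in Section 3.1, and $\kappa=1$ gives the original one.

**Theorem 1.** *Let $\kappa$ be a constant. Any feasible solution of $\mathrm{SantaLP}(T,\kappa)$ can be turned w.h.p. into an assignment of value at least $T/\alpha$, where $\alpha=O(\log n/\log\log n)$, in $\widetilde O(\sqrt n+D)$ rounds.*

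The proof applies one halving procedure twice. It needs none of the cycle covers, bridge computations, independent sets, rake-and-compress simulations or tree clusterings of the original.

To find the fractional solution, we use the following task, which we call **Matching**. Given a subgraph of $G$, compute a maximum matching of it, and mark every child that some maximum matching leaves unmatched.

**Theorem 2.** *If Matching can be solved w.h.p. in $M$ rounds on $G$, then an $O(\log n/\log\log n)$-approximation for Santa Claus can be computed w.h.p. in $\widetilde O(M+\sqrt n+D)$ rounds.*

Thus (★) implies an $\widehat O(\sqrt n+D)$ bound for perfect matching, and follows from the same bound for Matching.

**Exact Matchings.** The best bound that we can prove for $M$ is the following.

**Theorem 3.** *Matching can be solved w.h.p. in $\widetilde O(n^{3/4}D^{1/8}+\sqrt{nD})$ rounds. Hence the same number of rounds suffices for an $O(\log n/\log\log n)$-approximation for Santa Claus.*

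### 1.2 Technique in a Nutshell

**Global Rounding.** We remove the binary digits of the edge weights one at a time. The edges whose last digit is one are split into trails. Along each trail, weights move alternately up and down according to a fair coin.

**Computing an Integral Gift Assignment.** Each child gets a private dummy gift, which stands for being served by small gifts. A trail between two dummies raises one and lowers the other. This gives a Chernoff bound for the demand on every small gift. A second rounding then distributes the small gifts.

**Computing an LP Solution.** We repeatedly sample children to be served by small gifts, until all others can be matched to big gifts. Heavily used small gifts are avoided for as long as possible. The average of these solutions satisfies the big-gift constraints exactly, and overuses small gifts by a constant factor.

### 1.3 Related Work and Other Approaches

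**Sequential Santa Claus.** The LP is due to Davies, Rothvoss and Zhang [DRZ20]. As in [VWBMS26], the plan of randomly choosing the children served by small gifts comes from Bansal and Sviridenko [BS06]. Choosing them by a random matching goes back to Asadpour and Saberi [AS10], and Saha and Srinivasan [SS10] use dependent rounding for this purpose. Splitting a child by gift value is in the spirit of Shmoys and Tardos [ST93].

**Rounding.** Lemma 4 is a digit-by-digit version of the dependent rounding of Gandhi, Khuller, Parthasarathy and Srinivasan [GKPS06]. Digit-by-digit rounding appears in [Coh95, Doe06]. The related problem of Eulerian orientation is solved in $\widetilde O(\sqrt n+D)$ rounds in [RGHZL22]. We give a direct randomized implementation instead.

**Distributed LP Solvers.** The solver of Bernstein, Gupta and Wang [BGW26] violates packing constraints by a factor $1+\varepsilon$, so it does not close the gap. Our solver combines an exponential potential, as in [You01], with an argument similar to Karger's matroid sampling [Kar98].

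**Distributed Matching.** The CONGEST complexity of bipartite matching is listed as a major open problem in [BBEMN22]. Theorem 3 follows the approximate-then-augment plan of [AJJST22], with a variant of Sherman's regularizer [She17]. This plan was implemented in CONGEST in [BJMY25], giving sublinear bounds for moderate $D$. Their approximation step takes $\widetilde O(D/\varepsilon)$ rounds. Ours has additive error and avoids the factor $D$.

### 1.4 Future Directions

The remaining question is whether Matching can be solved in $\widehat O(\sqrt n+D)$ rounds. We also do not know whether perfect matching alone suffices in Theorem 2.

### 1.5 Outline

Section 2 gives the rounding procedure, and Section 3 proves Theorems 1 and 2. Section 4 explains the gap in the original proof. Section 5 contains the LP solver and the proof of Theorem 3. Appendix A implements the trail decomposition.

## 2 Global Rounding along Trails

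A bipartite graph $H$ is *hosted* by $G$ if it has $\widetilde O(n)$ nodes, each simulated by a node of $G$, and its edges between different hosts use distinct edges of $G$. Round bounds in this section hold w.h.p. Statements about distributions refer to the run without a time limit.

**Lemma 4 (Rounding).** *Let $H$ be hosted by $G$, with edge weights $w_e\in[0,1]$ that are multiples of $2^{-k}$, where $k=O(\log n)$. In $\widetilde O(\sqrt n+D)$ rounds we can compute random $X_e\in\{0,1\}$ such that:*

1. *$\mathbb E[X_e]=w_e$ for every edge.*
2. *At every node, the sum of $X$ is the floor or the ceiling of the sum of $w$.*
3. *Let $P$ be a set of edges whose right endpoints have degree one in $H$. For all $\theta_e\ge0$,*
$$\mathbb E\prod_{e\in P}(1+\theta_eX_e)\le\prod_{e\in P}(1+\theta_ew_e).$$

### 2.1 Algorithm Overview

A *trail* is a walk without repeated edges. Closed trails in a bipartite graph have even length. Hence every trail, open or closed, has exactly two alternating labelings by $+$ and $-$. We call the following primitive once per digit, and prove it in Appendix A.

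**Lemma 5 (Signed Trails).** *In $\widetilde O(\sqrt n+D)$ rounds we can partition the edges of a hosted graph into trails, so that each node is an end of at most one open trail. Each trail also receives one of its two alternating labelings, chosen by an independent fair coin.*

### 2.2 Full Algorithm and Proof

*Proof of Lemma 4.* For $\delta=2^{-k},2^{-k+1},\dots,1/2$, perform the following step, at whose start all weights are multiples of $\delta$. Call an edge *odd* if its weight is an odd multiple of $\delta$. Apply Lemma 5 to the odd edges, and add $\pm\delta$ to each according to its label. All weights are now multiples of $2\delta$ in $[0,1]$. Let $X$ be the final weights.

Property 1 holds because the coins are fair.

The sum at a node changes only if an open trail ends there. In that case the node has an odd number of odd edges. Its sum is then an odd multiple of $\delta$ and moves by $\delta$. So the sum never leaves or passes an integer, which gives Property 2.

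For Property 3, fix a step and condition on its trails. If a trail contains an edge of $P$, it ends at the right endpoint of that edge. So it contains at most two such edges. If it contains one, the expectation of that factor is unchanged. If it contains two, $e$ and $f$, then both its ends lie on the right. Its length is therefore even, and $e$ and $f$ have opposite labels. In terms of the current weights, the expected product of their new factors is
$$(1+\theta_ew_e)(1+\theta_fw_f)-\theta_e\theta_f\delta^2 .$$
Different trails use independent coins, so no step increases the expectation of the whole product. ∎

## 3 Distributed Santa Claus

### 3.1 Santa Claus LP

Let $\beta=K\ln n/\ln\ln n$ for a large constant $K$, and let $\alpha=8\beta$. Given a threshold $T$, the *big* gifts are $\mathcal B=\{g:v_g\ge T/\alpha\}$. The others form the set $\mathcal S$ of *small* gifts.

The program $\mathrm{SantaLP}(T,\kappa)$ has variables $x_{cb}\ge0$ and $y_{cs}\ge0$ on the edges to big and small gifts. Each child holds its own variables. Writing $d_c=1-\sum_bx_{cb}$, the constraints are, for all $c\in\mathcal C$, $b\in\mathcal B$ and $s\in\mathcal S$,

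$$d_c\ge0\quad\text{and}\quad\sum_c x_{cb}\le1,\tag{1}$$
$$\sum_s v_sy_{cs}\ge Td_c,\tag{2}$$
$$y_{cs}\le d_c,\tag{3}$$
$$\sum_c y_{cs}\le\kappa.\tag{4}$$

We prove the next lemma in Section 5.

**Lemma 6 (Solver).** *Suppose that $T$ and all values are powers of two between $1/\operatorname{poly}n$ and $\operatorname{poly}n$, and that $\mathrm{OPT}\ge2T$. With $O(\log^5n)$ calls to Matching and $O(\log^5n)$ further rounds, we can compute w.h.p. a feasible solution of $\mathrm{SantaLP}(T,\kappa)$ with $\kappa=O(1)$.*

### 3.2 Computing an Integral Gift Assignment

*Proof of Theorem 1.* Choose $k=O(\log n)$ with $2^k\ge n^{K+2}$. Put $a_{cs}=y_{cs}/d_c$ if $d_c>0$, and $a_{cs}=0$ otherwise. By (3), $a_{cs}\in[0,1]$. By (2), $\sum_sv_sa_{cs}\ge T$ whenever $d_c>0$.

**Big gifts.** Round each $x_{cb}$ down to a multiple of $2^{-k}$. Join each child $c$ to a private dummy gift, by an edge whose weight $d'_c$ makes the sum at $c$ exactly one. Then $d'_c\ge d_c$ and $\sum_c(d'_c-d_c)\le n^{-K}$.

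Apply Lemma 4 with the gifts on the right. By Property 2, every child gets exactly one big or dummy gift, and no gift is used twice. A child with a big gift has value at least $T/\alpha$. Let $U$ be the set of the other children. By Property 1, w.h.p. every $c\in U$ has $d_c>0$.

For a small gift $s$, let $Z_s=\sum_{c\in U}a_{cs}$. Convexity gives $\beta^a\le1+\beta a$ for $a\in[0,1]$. Hence Property 3 and (4) yield
$$\mathbb E\big[\beta^{Z_s}\big]\le\prod_c(1+\beta a_{cs}d'_c)\le e^{(\kappa+1)\beta}.$$
By Markov's inequality,
$$\Pr[Z_s\ge\beta]\le(e^{\kappa+1}/\beta)^\beta=n^{-K+o(1)}.$$
So w.h.p. $Z_s\le\beta$ for all $s$.

**Small gifts.** Let $\bar v_s$ be $v_s$ rounded down to a power of two. Split each $c\in U$ into $O(\log n)$ copies, one for each value of $\bar v$. Attach the edge $cs$ to the copy for $\bar v_s$, with weight $a_{cs}/\beta$ rounded down to a multiple of $2^{-k}$.

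The sum at each gift is at most $Z_s/\beta\le1$. Measured in $\bar v$, each child of $U$ has fractional value at least
$$\frac T{2\beta}-n2^{-k}\frac T\alpha\ge\frac{3T}\alpha.$$
Apply Lemma 4 again. By Property 2, no gift is used twice, and each copy loses less than one gift. The values belonging to the copies of a child are distinct powers of two below $T/\alpha$, so they sum to less than $2T/\alpha$. The child therefore keeps at least $T/\alpha$. ∎

### 3.3 Proof of the Approximation Factor

*Proof of Theorem 2.* Round all values down to powers of two, losing a factor of at most two. If $\mathrm{OPT}=0$, every assignment is optimal. Otherwise $\min_gv_g\le\mathrm{OPT}\le\sum_gv_g$, so one of $O(\log n)$ known powers of two $T$ satisfies $\mathrm{OPT}/4<T\le\mathrm{OPT}/2$.

For each candidate $T$, run Lemma 6 and then Theorem 1, stopping each at its round bound. Check and evaluate the resulting assignment in $O(D)$ rounds, and keep the best valid one. For the correct $T$, its value is w.h.p. at least $\mathrm{OPT}/(4\alpha)$. This is an $8\alpha$-approximation for the original values. ∎

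## 4 Lower Bounds

None of our algorithms depends on this section.

### 4.1 Perfect Matching

It is noted in [VWBMS26] that perfect matching is a special case of Santa Claus. This remains true under approximation.

**Proposition 7.** *Statement (★) implies that a perfect matching of a bipartite network, if one exists, can be found w.h.p. in $\widehat O(\sqrt n+D)$ rounds.*

*Proof.* Give every gift value one. If a perfect matching exists, then $\mathrm{OPT}=1$. Any multiplicative approximation then gives every child a gift. Since $|\mathcal C|=|\mathcal G|$, it is a perfect matching. ∎

### 4.2 The Gap in the Fractional Solution

A mixed packing-covering solver needs nonnegative coefficients, so it sees (2) as
$$\sum_sv_sy_{cs}+T\sum_bx_{cb}\ge T.$$
Meeting this up to a factor $1-\varepsilon$ gives only
$$\sum_sv_sy_{cs}\ge T(d_c-\varepsilon).\tag{5}$$
Section 3.3 of [VWBMS26] takes $\varepsilon=1/2$ and instead asserts, after $D\operatorname{polylog}n$ rounds, that
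$$\sum_sv_sy_{cs}\ge Td_c/2.\tag{6}$$
These differ already for two children who share a single gift of value $T$. Splitting the gift equally satisfies (5), whereas (1) and (6) have no common solution. No other use of the solver can deliver (6) in that time.

**Proposition 8.** *An algorithm that finds $(x,y)$ satisfying (1), (3) and (6) whenever $\mathrm{OPT}\ge T$ needs $\widetilde\Omega(\sqrt n)$ rounds, even if $D=O(\log n)$.*

*Proof.* Section 4.1 of [VWBMS26] proves the following for instances with values in $\{0,1\}$ and $D=O(\log n)$: deciding whether all children can be matched to gifts of value one takes $\widetilde\Omega(\sqrt n)$ rounds.

Replace the value $0$ by $n^{-2}$, and take $T=1$. Then (3) and (6) give $d_c/2\le d_c/n$, so $d_c=0$ for every child. Thus $x$ is a fractional matching that covers all children, and Hall's theorem gives an integral one. Conversely, such a matching implies $\mathrm{OPT}\ge1$.

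Running the algorithm for its round bound and checking its output in $O(D)$ rounds therefore decides the problem. ∎

## 5 Solver for the Santa Claus LP

Sections 5.1 and 5.2 prove Lemma 6. There we scale the values so that $T=1$. Thus $\mathrm{OPT}\ge2$, and $1/\operatorname{poly}n\le v_s<1$ for all small gifts. We write $v(A)=\sum_{s\in A}v_s$.

### 5.1 Reducing the Deficiency

For $U\subseteq\mathcal C$, consider the maximum matchings between $\mathcal C\setminus U$ and $\mathcal B$. The *deficiency* $\operatorname{def}(U)$ is the number of children of $\mathcal C\setminus U$ that such a matching misses. A child outside $U$ is *useful* if some such matching misses it. One call to Matching finds all useful children. We use three facts.

**(F1)** Adding a child to $U$ lowers the deficiency by one if the child is useful, and leaves it unchanged otherwise.

**(F2)** As $U$ grows, the set of useful children only shrinks.

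**(F3)** Let $A\subseteq\mathcal S$. If every useful child is adjacent to value less than $1$ in $\mathcal S\setminus A$, then $\operatorname{def}(U)\le v(A)$.

Fact (F1) follows from the definitions. Fact (F2) is the submodularity of the maximum matching size as a function of the set of children, which is the rank function of a transversal matroid.

For (F3), fix an optimal assignment, and let $U^*$ be its children without a big gift. Then $\operatorname{def}(U\cup U^*)=0$. By (F1) and (F2), at least $\operatorname{def}(U)$ children of $U^*$ are useful. Each of them receives value at least $2$ in small gifts, and hence more than $1$ from $A$. These bundles are disjoint, which proves (F3).

The following procedure enlarges $U$ while avoiding a set $F\subseteq\mathcal S$. Let $k=\lceil2\log_2n\rceil$.

> **Sweep$(F)$.** Initially, exactly the gifts in $\mathcal S\setminus F$ are *open*. For $\eta=2^{-k},2^{-k+1},\dots,1$, perform one step:
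>
> 1. Let $V_c$ be the total value of the open gifts adjacent to $c$. Call $c$ *live* in this step if it is useful and $V_c\ge1$.
> 2. Each live child joins $U$ independently with probability $p_c=\min\{1,\eta V_c\}$. If it joins, it records the *bundle* $a_{cs}=1/V_c$ on its open gifts, and $a_{cs}=0$ elsewhere.
> 3. Each open gift is *charged* $\eta$ times its number of live neighbors. It closes if this charge is at least $12$.

Every bundle has value $1$ and entries at most $1$. The live set only shrinks, so the charge of a gift at most doubles from one step to the next. It starts at most $1$, and hence is always below $24$.

Let $Z$ be the sum, over all steps and gifts $s$, of $v_s$ times the charge of $s$. A single step contributes $\sum_{c\text{ live}}\eta V_c$ to $Z$.

**Lemma 9.** *Let $r$ and $r'$ be the deficiencies before and after Sweep$(F)$. Then $\mathbb E[Z]\le3r$ and $\mathbb E[r']\le v(F)+r/4$.*

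*Proof.* If $r=0$, no child is live and both claims hold. Otherwise the first step contributes at most $n^22^{-k}\le r$ to $Z$.

Condition on the state at the start of a step, and let the live children toss their coins one after another. By (F1) and (F2), the expected drop in deficiency is
$$\sum_{c\text{ live}}p_c\Pr[c\text{ is useful at its turn}]\ \ge\ \sum_{c\text{ live}}p_c\Pr[c\text{ is useful after the step}].$$
A child that is live in the next step was live in this one, did not join, and is still useful. In particular $p_c=\eta V_c$, so its next contribution to $Z$ is at most $2p_c$. The expected contribution of the next step is therefore at most twice the expected drop in this one. All drops sum to at most $r$, so $\mathbb E[Z]\le r+2r$.

The gifts that close have total value at most $Z/12$. In the last step every live child joins $U$, so every child that remains useful has $V_c<1$. Applying (F3) to the small gifts that are not open gives $r'\le v(F)+Z/12$. ∎

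### 5.2 Balancing the Small Gifts

*Proof of Lemma 6.* Let $J$ be a large constant multiple of $\lceil\log_2n\rceil$. Put $W=24J(k+1)$ and $R=W\lceil\ln n\rceil$.

We run $R$ phases. Let $\ell_s$ be the total charge of $s$ in the completed phases, and let $F_j=\{s\in\mathcal S:\ell_s\ge jW\}$. A phase starts from $U=\emptyset$ and runs Sweep$(F_1)$, …, Sweep$(F_J)$. It then computes a maximum matching between $\mathcal C\setminus U$ and $\mathcal B$. In total there are $O(\log^5n)$ steps, each using one call to Matching and $O(1)$ further rounds.

**The potential.** Let $\Phi=\sum_sv_s2^{\ell_s/W}$, which initially is at most $n$. Condition on the state at the start of a phase, and let $r_j$ be the expected deficiency after $j$ sweeps. Since $F_0=\mathcal S$, (F3) gives $r_0\le v(F_0)$. Lemma 9 gives $r_j\le v(F_j)+r_{j-1}/4$. Therefore
$$\sigma:=\sum_{j=0}^J2^jr_j\le\sum_{j=0}^J2^jv(F_j)+\frac\sigma2\le2\Phi+\frac\sigma2,$$
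and so $\sigma\le4\Phi$.

A phase charges each gift at most $W$, and $2^z\le1+z$ on $[0,1]$. Moreover, a gift charged in sweep $j$ has $2^{\ell_s/W}<2^j$. By Lemma 9, the expected increase of $\Phi$ in the phase is at most
$$\frac1W\sum_{j=1}^J2^j\cdot3r_{j-1}\le\frac{6\sigma}W\le\frac{24\Phi}W.$$
Hence $\mathbb E[\Phi]\le ne^{24R/W}=O(n^{25})$ at all times, whatever the choice of $J$.

**Every child is served.** A phase ends with positive deficiency with probability at most $\mathbb E[r_J]\le4\cdot2^{-J}\,\mathbb E[\Phi]$. By the choice of $J$, w.h.p. this happens in no phase. The matching and the bundles of each phase then satisfy (1)–(3), with $d_c=1$ on $U$ and $d_c=0$ elsewhere. We output their average over all phases, which also satisfies (1)–(3).

**Small gifts have constant load.** By Markov's inequality, w.h.p. the final $\Phi$ is at most $\operatorname{poly}n$. Since $v_s\ge1/\operatorname{poly}n$, this gives $\ell_s=O(W\log n)=O(R)$ for all $s$.

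Let $\lambda_s$ be the sum of $a_{cs}$ over all recorded bundles. In a step in which $s$ is open, $2^{\lambda_s}$ grows by an expected factor of at most
$$\prod_{c\text{ live neighbor of }s}(1+p_c/V_c)\le e^{\text{charge of }s},$$
because $p_c/V_c\le\eta$. Thus $\mathbb E[2^{\lambda_s}e^{-\ell_s}]\le1$ at the end. By Markov's inequality, w.h.p. $\lambda_s=O(\ell_s+\log n)=O(R)$ for all $s$. Dividing by $R$ gives (4) with $\kappa=O(1)$. ∎

### 5.3 Computing the Matchings

This subsection is needed only for Theorem 3. Fix a subgraph $H$ of $G$ with maximum matching size $\nu$.

**Lemma 10.** *For any integer $1\le h\le n$, a fractional matching of $H$ of size at least $\nu-O(n\log n/h)$ can be computed in $O(h\log n)$ rounds. Its weights are multiples of $2^{-O(\log n)}$.*

*Proof.* Let $x$ range over the ways in which each of the $n'$ non-isolated children spreads one unit over its edges. Let $p$ range over $[0,1]^{\mathcal G}$. Define the loads $L_g(x)=\sum_cx_{cg}$ and the excess
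$$\phi(x)=\sum_g\max\{0,L_g(x)-1\}=\max_p\langle p,L(x)-\mathbf1\rangle.$$
Scaling down at overloaded gifts turns $x$ into a fractional matching of size $n'-\phi(x)$. Doing this with $O(\log n)$ binary digits costs only $O(1)$ more. Extending a maximum matching arbitrarily gives some $x^*$ with $\phi(x^*)\le n'-\nu$. So it suffices to reach excess $\phi(x^*)+O(n\log n/h)$.

**The iteration.** For $t=1,\dots,h$, we find a pair $(x^t,p^t)$ that minimizes, up to an additive $1$, the function
$$\Psi_t(x,p)=12\sum_{cg}x_{cg}\ln x_{cg}+\sum_g(1+L_g(x))p_g^2+\sum_{i=1}^t\Big(\langle p^i,L(x)-\mathbf1\rangle-\langle p,L(x^i)-\mathbf1\rangle\Big).$$
Note that $\Psi_t$ itself depends on $(x^t,p^t)$, and that its summand $i=t$ vanishes at that point. Hence
$$\min\Psi_t\ge\Psi_{t-1}(x^t,p^t)-1\ge\min\Psi_{t-1}-1.$$
Also $|\Psi_0|=O(n\log n)$ everywhere. Let $\bar x$ be the average of the $x^t$, and let $p$ attain $\phi(\bar x)$. Then
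$$-O(n\log n)-h\le\Psi_h(x^*,p)\le O(n\log n)+h\phi(x^*)-h\phi(\bar x),$$
so $\bar x$ has the required excess.

**Finding the pair.** Put $P=\sum_{i<t}p^i$ and $Q=\sum_{i<t}(L(x^i)-\mathbf1)$. The unique minimizers of $\Psi_t$ in $x$ for fixed $p$, and in $p$ for fixed $x$, are
$$x_{cg}\propto\exp\Big(-\frac{P_g+p^t_g+p_g^2}{12}\Big),\qquad p_g=\Big[\frac{Q_g+L_g(x^t)-1}{2+2L_g(x)}\Big]_0^1 .$$
Here each child normalizes its sum to one, and $[\cdot]_0^1$ clips to $[0,1]$. Let $\Gamma$ be the composite map $p\mapsto x\mapsto p$. Let $\Gamma'$ be the same map with $p^t$ replaced by the argument $p$, and $x^t$ by the intermediate $x$. Then $\Gamma'$ does not depend on the unknown pair.

Both maps are $\tfrac12$-contractions in the maximum norm. Indeed, changing $p$ by $\delta$ changes each exponent by at most $\delta/4$. It therefore changes each $\ln x_{cg}$, and each $u_g=\ln(1+L_g(x))$, by at most $\delta/2$. The output is $[a+b_ge^{-u_g}]_0^1$ with $b_g$ fixed, where $a=0$ for $\Gamma$ and $a=\tfrac12$ for $\Gamma'$. This is $1$-Lipschitz in $u_g$, since $|b_ge^{-u_g}|\le1$ wherever no clipping occurs.

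Iterating $\Gamma'$ for $O(\log n)$ steps gives $p^t$ with $\|\Gamma'(p^t)-p^t\|_\infty\le n^{-3}$. Let $x^t$ be the corresponding intermediate $x$, so that $\Gamma(p^t)=\Gamma'(p^t)$. If $(\hat x,\hat p)$ minimizes $\Psi_t$, then $\hat p$ is the fixed point of $\Gamma$. Hence $\|p^t-\hat p\|_\infty\le2n^{-3}$ and $|\ln x^t_{cg}-\ln\hat x_{cg}|\le n^{-3}$. Substituting into $\Psi_t$ changes its value by $O(n^{-3}\cdot n(t+\log n))\le1$, as required.

**Messages.** To evaluate $\Gamma'$, gifts send $P_g+p_g+p_g^2$ and children reply with $x_{cg}$. We round $p$ and the replies to $\lceil7\log_2n\rceil$ binary places. This perturbs $L$, $Q$ and each evaluation of $\Gamma'$ by $O(n^{-5})$. The contraction therefore still reaches accuracy $n^{-3}$. ∎

We finish with a result of Chechik and Mukhtar [CM20]. In a directed graph with polynomially bounded nonnegative integer lengths, exact single-source distances can be computed w.h.p. in $\tau=\widetilde O(\sqrt nD^{1/4}+D)$ rounds. Here $D$ is the diameter of the underlying undirected network.

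*Proof of Theorem 3.* Round the output of Lemma 10 by Lemma 4. This gives a matching that falls short of $\nu$ by $O(n\log n/h)$ in expectation. By Markov's inequality, the best of $O(\log n)$ trials meets such a bound w.h.p.

To augment, give length $1$ to the unmatched edges of $H$ directed from child to gift, and to the matched edges directed from gift to child. Let every node $u$ simulate a twin $u'$ adjacent to $u$. Join the twins as in $G$, with length $0$ in both directions. Give the arc $u'\to u$ length $0$ if $u$ is an unmatched child. All remaining arcs of this network get length $n$. The network has diameter at most $D+1$, and $G$ simulates it with constant overhead.

Compute distances from any twin. An original node has distance below $n$ exactly if an alternating path from an unmatched child reaches it. Each such node at positive distance picks a predecessor on a shortest path. If an unmatched gift is reached, choose one. A second distance computation, from that gift along the predecessor pointers, marks an augmenting path, which we flip.

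If no unmatched gift is reached, the matching is maximum. The reached children are then exactly those missed by some maximum matching. In one direction, flip the alternating path. In the other, take the symmetric difference of the two matchings.

The total is $\widetilde O(h+n\tau/h)$ rounds. Choosing $h=\min\{n,\lceil\sqrt{n\tau}\rceil\}$ gives the bound for Matching, and Theorem 2 gives the bound for Santa Claus. ∎

## A CONGEST Primitives

We use two standard tools. First, $q$ messages can be gathered at, or broadcast from, the root of a tree of depth $d$ in $O(q+d)$ rounds. Second, the random-shift algorithm of [MPX13] partitions a graph into clusters so that each edge joins different clusters with probability at most $1/8$. W.h.p. it takes $O(\log n)$ rounds and gives each cluster a rooted spanning tree of depth $O(\log n)$.

*Proof of Lemma 5.* Let $N$ bound the number of nodes, with $n\le N=\widetilde O(n)$.

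**Sparse graphs.** Suppose there are $O(N)$ edges, and a communication tree of depth $d$ is available. Each node pairs up its edges, leaving at most one unpaired. Following the pairs gives the required trails. They are edge-disjoint, so messages can travel along all of them at once.

Mark each edge independently with probability $1/\sqrt N$. W.h.p. there are $O(\sqrt N)$ marked edges, and every unmarked stretch of a trail has length $O(\sqrt N\log n)$. On a trail without marks, the edge with the smallest identifier tosses the coin and spreads the labels.

On the other trails, each marked edge learns the next marked edge in either direction, if any, and the distance to it. These records go to the root. The root tosses one coin per trail and broadcasts the labels of the marked edges, which spread them to the rest. This takes $\widetilde O(\sqrt N+d)$ rounds.

**Dense graphs.** While the number $m$ of remaining edges exceeds $16N$, do the following.

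1. Give each edge one of $\lfloor m/(8N)\rfloor$ colors uniformly at random. W.h.p. each color has $O(N)$ edges. The color classes are edge-disjoint, so they can work in parallel as separate networks.
2. Cluster each color class by [MPX13]. In each cluster, process the tree from the leaves upward. A non-root node sets aside its parent edge if its current degree in the cluster is odd. Afterwards all degrees are even, including that of the root by the handshake lemma.
3. In each cluster, run the sparse procedure on the edges not set aside, using the cluster's own tree. All resulting trails are closed. Keep their labels and remove their edges.

Only inter-cluster edges and tree edges remain. There are at most $m/8$ of the former in expectation, and at most $N\lfloor m/(8N)\rfloor\le m/8$ of the latter. So the loop ends w.h.p. after $O(\log n)$ iterations. Each takes $\widetilde O(\sqrt N+D)$ rounds, including the time to count $m$.

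Finally, run the sparse procedure on the remaining edges with a BFS tree of $G$. Only this last call creates open trails, so each node is an end of at most one. ∎
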